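\documentclass[a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WF}{\mathcal{W}_n^{(d)}}
\newcommand{\subs}{\binom{\mathbf{n}}{d}}
\newcommand{\il}{\trianglelefteq}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
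\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\id}{id}

\title[Higher Auslander algebras from intersection numbers]
{Higher Auslander algebras from intersection numbers:\\
Symmetric products of disks revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Dyckerhoff, Jasso and Lekili which
  identifies the partially wrapped Fukaya category of a symmetric product of a
  disk with stops with the perfect derived category of a higher Auslander
  algebra of type $\mathbb{A}$. Like the original, the proof starts from
  Auroux's generation theorem and works with $\ZZ$-gradings over any commutative
  ring. From there on it only counts intersection points. All morphisms and
  compositions between the generators are recovered from Floer complexes of
  rank $0$ or $1$, so that no holomorphic polygon has to be found or oriented.
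\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix integers $n\geq0$ and $d\geq1$. We write $\subs$ for the set of $d$-element
subsets $I=\{i_1<\dots<i_d\}$ of $\mathbf{n}=\{1,\dots,n\}$, with the partial
order in which $I\leq J$ means that $i_a\leq j_a$ for every $a$. We say that $I$
\emph{interlaces} $J$, and write $I\il J$, if
\[
  i_1\leq j_1<i_2\leq j_2<\dots<i_d\leq j_d.
\]
Over a commutative ring $\kk$, the \emph{higher Auslander algebra of type
$\mathbb{A}$} with parameters $n$ and $d$ is
\[
  A_{n,d}=\bigoplus_{I\il J}\kk f_{JI},\qquad
  f_{KJ'}\cdot f_{JI}=
  \begin{cases}
    f_{KI}&\text{if $J=J'$ and $I\il K$},\\
    0&\text{otherwise}.
  \end{cases}
\]
Thus $A_{n,1}$ is the path algebra of $1\to2\to\dots\to n$, and $A_{3,2}$ is the
path algebra of $\{1,2\}\to\{1,3\}\to\{2,3\}$ modulo the path of length two.
Three lines of earlier work on these algebras are relevant to us.

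\begin{enumerate}[label=(\Alph*)]
\item \textbf{Higher Auslander--Reiten theory.} Iyama~\cite{Iya11} constructed
  the algebras $A_{n,d}$ recursively, as endomorphism algebras of cluster
  tilting modules. Their description by interlacing is due to Oppermann and
  Thomas~\cite{OT12}, and is the one adopted in \cite[\S2]{DJL21}.

\item \textbf{Bordered Floer homology.} Lipshitz, Ozsv\'ath and
  Thurston~\cite{LOT18} introduced a differential algebra spanned by diagrams of
  $d$ strands in $n$ places, the \emph{strands algebra}. They computed its
  homology in characteristic $2$ in \cite[\S4.1]{LOT15}; see also \cite{HT16}
  for its role in contact topology. This homology was recognised as $A_{n,d}$
  in~\cite{DJL21}.

\item \textbf{Wrapped Floer theory.} Auroux~\cite{Aur10a,Aur10b} defined
  partially wrapped Fukaya categories of symmetric products of surfaces. He
  showed that suitable products of arcs generate them and, by enumerating
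  holomorphic polygons, identified the endomorphisms of these generators with
  strands algebras. Dyckerhoff, Jasso and Lekili~\cite{DJL21} used both results
  to prove the theorem below. Di Dedda~\cite{DiD23} later found another tilting
  object, over a field, and compared the categories of the disk with
  Fukaya--Seidel categories; her link to $A_{n,d}$ passes through~\cite{DJL21}.
  Shende and Zhou~\cite{SZ26} proved a gluing theorem for symmetric powers of
  general surfaces. Their argument also avoids disk counts, and rests on a
  construction of sectorial covers and on sectorial descent~\cite{GPS24}.
\end{enumerate}

\subsection*{Our results}

Let $\DD$ be the closed unit disk, let $\Lambda_n\subset\partial\DD$ consist of
the $(n+1)$-st roots of unity, and put
$\Lambda_n^{(d)}=\bigcup_{p\in\Lambda_n}\{p\}\times\Sym^{d-1}(\DD)$. We give a
new proof of the main theorem of~\cite{DJL21}.

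\begin{theorem*}[Dyckerhoff--Jasso--Lekili; Theorem~\ref{thm:main}]
  Over every commutative ring $\kk$, the $\ZZ$-graded partially wrapped Fukaya
  category of $(\Sym^d(\DD),\Lambda_n^{(d)})$ admits a quasi-equivalence of
  triangulated $A_\infty$-categories
  \[
    \perf(A_{n,d})\xrightarrow{\ \simeq\ }\W(\Sym^d(\DD),\Lambda_n^{(d)}).
  \]
\end{theorem*}

The equivalence sends $A_{n,d}$ to the sum of generators $L_I$, $I\in\subs$,
whose Floer complexes have rank up to $d!$. The proof in~\cite{DJL21} works with
these complexes. It takes their differentials and products, up to sign, from
Auroux's enumeration of polygons. It then identifies the complexes with cellular
chain complexes of Bruhat intervals, uses that these intervals are balls, and
shows that the unknown signs do not affect the answer.

We replace all of this by three observations.
\begin{enumerate}
\item The Lagrangian $L_K$ is the product of a \emph{fan} of arcs. The product
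  $M_K$ of the \emph{chain} of arcs through the same boundary intervals has the
  same intersection numbers with a dual collection. This alone forces
  $M_K\cong L_K$ up to shift.
\item After wrapping, $L_I$ meets $M_K$ in one point if $I\il K$ and misses it
  otherwise. This gives all morphisms between the generators.
\item If $I<J$ differ in one entry, the dual collection likewise shows that a
  certain product of arcs is the cone of a morphism from $L_I$ to $L_J$. When
  $I$ and $J$ both interlace $K$, this product misses $M_K$. This gives all
  compositions, up to units which are removed by rescaling.
\end{enumerate}
Neither the strands algebra, nor its homology, nor the Bruhat order is used.

Several ingredients are known. Fans, chains and the dual collection all occur
in \cite[\S2.3]{DJL21}, where they serve to establish Koszul duality after the
main theorem has been proved. The isomorphism in (1) and the cone in (3) are
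instances of the arc slide relations of Perutz~\cite{Per08} and
Auroux~\cite[Lemma~5.2]{Aur10a}; we deduce the cases that we need. Decomposing
an object by means of a dual exceptional collection goes back to
Beilinson~\cite{Bei78} and Bondal~\cite{Bon89}. Our rescaling adapts the choice
of gradings in \cite[\S2.2.1]{DJL21}, which is made by composing with morphisms
out of a least element. Our contribution is to use a fan as source and a chain
as target, and to show that intersection numbers then determine the whole
algebra.

\subsection*{Conventions}

Throughout, $\kk$ is a non-zero commutative ring. We write $\hom(X,Y)$ for a
complex of morphisms and $\Hom^*(X,Y)$ for its cohomology. Compositions are read
from right to left. They are taken in the cohomology category, as are
isomorphisms. Triangulated $A_\infty$-categories are idempotent complete, and
`generate' allows shifts, cones and direct summands. A \emph{line} is a graded
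$\kk$-module which is free on one homogeneous generator, of any degree.

\section{Preliminaries}

We first state the facts from symplectic geometry that we use and turn them into
a counting rule. We then prove a lemma on exceptional collections.

\subsection{Partially wrapped Fukaya categories of symmetric products of disks}

We abbreviate
\[
  \WF=\W(\Sym^d(\DD),\Lambda_n^{(d)}).
\]
This is the triangulated envelope of Auroux's category~\cite{Aur10a,Aur10b},
taken with coefficients in $\kk$ as in \cite[\S2]{LP20} and \cite[\S1]{DJL21}.
Since $\Sym^d(\DD)$ is a ball, it has a unique $\ZZ$-grading~\cite{Sei00}.

\subsubsection*{Objects and morphisms}

An \emph{arc} is a properly embedded interval in $\DD\setminus\Lambda_n$. The
following properties belong to the construction of $\WF$, see
\cite[\S3.1]{Aur10b}.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The product of $d$ pairwise disjoint arcs is a contractible
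  Lagrangian in $\Sym^d(\DD)$. With a grading structure, which is unique up to
  shift, it is an object of $\WF$; we call it a \emph{product of arcs}. An
  isotopy through systems of disjoint arcs, carrying the grading along, does
  not change its isomorphism class.
\item\label{W2} Let $X$ and $Y$ be transverse products of arcs. Suppose that, in
  each component of $\partial\DD\setminus\Lambda_n$, the endpoints of the
  factors of $X$ come after those of $Y$ in the counter-clockwise direction.
  Then $\hom(X,Y)$ is quasi-isomorphic to the Floer complex of $(X,Y)$, which is
  a free $\kk$-module with a homogeneous basis indexed by $X\cap Y$.
\end{enumerate}

\subsubsection*{Generators}

We quote one theorem about $\WF$, the case of the disk in
\cite[Theorem~1]{Aur10b}.

\begin{theorem}[Auroux]\label{thm:Auroux}
  Suppose that $m\geq d$ pairwise disjoint arcs cut $\DD$ into regions
  containing at most one point of $\Lambda_n$ each. Then the $\binom{m}{d}$
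  products of $d$ of these arcs generate $\WF$.
\end{theorem}

\begin{remark}
  Auroux writes over $\ZZ/2$, and outlines a reduction of this theorem to the
  generation of Fukaya--Seidel categories by thimbles~\cite{Sei08}; for the
  latter over $\ZZ$, see~\cite{GPS24}. We use the graded $\kk$-linear form of
  the theorem, as stated in \cite[\S2]{LP20}. The original proof takes the same
  statement as its starting point \cite[\S1.1]{DJL21}, and we do not reprove it.
\end{remark}

\subsection{Combinatorial coordinates}

Number the stops $p_0,\dots,p_n$ clockwise. Give the label $i$ to the component
of $\partial\DD\setminus\Lambda_n$ which runs clockwise from $p_i$ to the next
stop. For $0\leq i\leq j\leq n$, we write $\ell_{i,j}$ for an arc whose
endpoints have labels $i$ and $j$. Arcs with prescribed labels can be drawn
pairwise disjoint, provided that no two of them are of the form $\ell_{i,j}$ and
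$\ell_{k,l}$ with $i<k<j<l$. Whenever we write a product of such arcs, we fix
one such drawing. Intervals such as $(k,l]$ are intervals of integers.

\begin{definition}
  An arc \emph{hits} $\ell_{k,l}$ if exactly one of its two endpoints has its
  label in $(k,l]$. This relation is not symmetric. A \emph{matching} from a
  product of arcs $X$ to a product of arcs $Y$ is a bijection from the factors
  of $X$ to the factors of $Y$ such that every factor hits its image.
\end{definition}

\begin{lemma}\label{lem:matchings}
  For products of arcs $X$ and $Y$, the complex $\hom(X,Y)$ is quasi-isomorphic
  to a complex with a homogeneous $\kk$-basis indexed by the matchings from $X$
  to $Y$. In particular, it is perfect over $\kk$. Its cohomology vanishes if
  there is no matching, and is a line if there is exactly one.
\end{lemma}

\begin{proof}
  By \ref{W1} we may slide the endpoints of $X$ counter-clockwise past those of
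  $Y$ within each boundary component, and then straighten all arcs to chords.
  Going clockwise from $p_i$, we now pass first the endpoints of $X$ labelled
  $i$ and then those of $Y$. Hence an endpoint of $X$ labelled $i$ lies between
  the two endpoints of a factor $\ell_{k,l}$ of $Y$, on the side away from
  $p_0$, exactly when $k<i\leq l$. So a factor of $X$ crosses a factor of $Y$
  exactly when it hits it, and then it does so once and transversally.

  A point of $X\cap Y$ is a set of $d$ points of $\DD$, with one on each factor
  of $X$ and one on each factor of $Y$. Such points correspond to matchings.
  They lie off the diagonal, where $\Sym^d(\DD)$ is locally a product, so the
  intersection is transverse. Now apply \ref{W2}.
\end{proof}

\subsection{Exceptional collections}

The next lemma is a form of the standard decomposition of an object along a full
exceptional collection~\cite{Bon89}. We include a proof because $\kk$ need not
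be a field.

\begin{lemma}\label{lem:exceptional}
  Let $\cT$ be a triangulated $A_\infty$-category generated by $P_1,\dots,P_N$,
  and let $S_1,\dots,S_N$ be objects of $\cT$. Assume that
  \begin{itemize}
  \item every $\hom(P_q,P_r)$ is perfect over $\kk$, and its cohomology is zero
    for $q>r$ and a line for $q=r$;
  \item $\Hom^*(P_r,S_q)$ is zero for $q\neq r$ and a line for $q=r$.
  \end{itemize}
  Let $X\in\cT$ and $R\subseteq\{1,\dots,N\}$ be such that $\Hom^*(X,S_q)$ is a
  line for $q\in R$ and zero for $q\notin R$.
  \begin{enumerate}
  \item\label{it:one} If $R=\{r\}$, then $X$ is isomorphic to a shift of $P_r$.
  \item\label{it:two} If $R=\{q<r\}$, then there is an exact triangle
    $P_q[s]\to P_r[t]\to X\to P_q[s+1]$ for some $s,t\in\ZZ$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The line $\Hom^*(P_r,P_r)$ is generated by the identity. Indeed, if $x$ is a
  generator, with $\id=\lambda x$ and $x^2=\mu x$, then $x=\lambda\mu x$, so
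  $\lambda$ is a unit. Moreover, $\hom(P_r,Y)$ is perfect for every $Y\in\cT$,
  since this holds for the generators. We can therefore define
  $X=X_N,X_{N-1},\dots,X_0$ in $\cT$ as successive cones of evaluation maps:
  \begin{equation}\label{eq:tower}
    V_r\otimes P_r\longrightarrow X_r\longrightarrow X_{r-1}
    \longrightarrow(V_r\otimes P_r)[1],\qquad V_r=\hom(P_r,X_r).
  \end{equation}
  Here and below, tensor products and duals over $\kk$ are derived.

  We have $\Hom^*(P_q,X_{r-1})=0$ for all $q\geq r$. For $q=r$ this holds
  because $\hom(P_r,-)$ takes the evaluation map to a quasi-isomorphism. For
  $q>r$ it follows from $\Hom^*(P_q,P_r)=0$, by descending induction on $r$. As
  the $P_q$ generate, $X_0=0$.

  Now apply $\hom(-,S_q)$ to the triangles \eqref{eq:tower}. The complex
  \[
    \hom(V_r\otimes P_r,S_q)\simeq V_r^\vee\otimes\hom(P_r,S_q)
  \]
  is acyclic for $r\neq q$ and is a shift of $V_q^\vee$ for $r=q$. Hence
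  $\hom(X,S_q)$ is a shift of $V_q^\vee$. A perfect complex is its own double
  dual, so $V_q$ is acyclic for $q\notin R$ and quasi-isomorphic to a shift of
  $\kk$ for $q\in R$. Thus $X_q\to X_{q-1}$ is an isomorphism for $q\notin R$,
  and its fibre is a shift of $P_q$ for $q\in R$.

  In case (1), we get $X\cong X_r$ and $X_{r-1}=0$, as required. In case (2), we
  get $X\cong X_r$, while $X_{r-1}\cong X_q$ is a shift of $P_q$. Rotating
  \eqref{eq:tower} gives the stated triangle.
\end{proof}

\section{The endomorphism algebra of the generators}

In this section we compute the morphisms between the generators, then their
compositions, and finally prove the theorem. If $n<d$, both sides of the theorem
vanish. Indeed, $A_{n,d}=0$, and by Theorem~\ref{thm:Auroux} the category $\WF$
is generated by the product of $\ell_{0,1},\dots,\ell_{0,n}$ and $d-n$ arcs of
the form $\ell_{0,0}$. No arc hits $\ell_{0,0}$, so this object has no non-zero
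endomorphisms by Lemma~\ref{lem:matchings}. From now on, $n\geq d$.

\subsection{Fans, chains and their intersections}

We give every $K\in\subs$ the additional entry $k_0=0$. Then $I\il K$ if and only
if $(i_1,\dots,i_d)$ lies in the \emph{box}
\[
  B(K)=(k_0,k_1]\times(k_1,k_2]\times\dots\times(k_{d-1},k_d].
\]
Every point of the box is a strictly increasing tuple. So $B(K)$ is the interval
of $\subs$ with greatest element $K$ and least element
$K^-=\{k_0+1,\dots,k_{d-1}+1\}$. We also note that
\begin{equation}\label{eq:convex}
  I\leq J\leq K\ \text{ and }\ I\il K
  \qquad\Longrightarrow\qquad
  I\il J\ \text{ and }\ J\il K,
\end{equation}
because $j_a\leq k_a<i_{a+1}\leq j_{a+1}$ for all $a<d$.

\begin{notation}
  For $I\in\subs$ we define the \emph{fan}, the \emph{chain} and the \emph{test
  object}
  \[
    L_I=\prod_{a=1}^d\ell_{0,i_a},\qquad
    M_I=\prod_{a=1}^d\ell_{i_{a-1},i_a},\qquad
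    S_I=\prod_{a=1}^d\ell_{i_a-1,i_a}.
  \]
  We call $I<J$ a \emph{step} if $i_a\neq j_a$ for exactly one index $a$. In
  that case we put
  \[
    C_{IJ}=\ell_{i_a,j_a}\times\prod_{b\neq a}\ell_{0,i_b}.
  \]
  These arcs can be drawn disjoint, since $i_b<i_a$ for $b<a$ and $i_b=j_b>j_a$
  for $b>a$. All grading structures are arbitrary until
  Proposition~\ref{prop:normalise}.
\end{notation}

\begin{lemma}\label{lem:counts}
  Let $I,J,K\in\subs$.
  \begin{enumerate}
  \item\label{it:LL} There is no matching from $L_I$ to $L_J$ unless $I\leq J$,
    and there is exactly one if $I=J$.
  \item\label{it:LM} There is exactly one matching from $L_I$ to $M_K$ if
    $I\il K$, and none otherwise.
  \item\label{it:CM} If $I<J$ is a step with $I,J\in B(K)$, there is no matching
    from $C_{IJ}$ to $M_K$.
  \item\label{it:LS} From each of $L_I$ and $M_I$ there is exactly one matching
    to $S_K$ if $K=I$, and none otherwise.
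  \item\label{it:CS} If $I<J$ is a step, there is exactly one matching from
    $C_{IJ}$ to $S_K$ if $K\in\{I,J\}$, and none otherwise.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The arc $\ell_{0,i}$ hits $\ell_{k,l}$ exactly when $i\in(k,l]$.

  (1) A matching is a permutation $\pi$ with $i_b\leq j_{\pi(b)}$ for all $b$.
  Given $a$, some $b\geq a$ has $\pi(b)\leq a$, and then
  $i_a\leq i_b\leq j_{\pi(b)}\leq j_a$. If $I=J$, then $\pi(b)\geq b$ for all
  $b$, so $\pi$ is the identity.

  (2) A matching places one element of $I$ in each interval $(k_{a-1},k_a]$.
  These intervals are disjoint and increasing, so the element in the $a$-th
  interval must be $i_a$.

  (3) Both labels of the factor $\ell_{i_a,j_a}$ lie in $(k_{a-1},k_a]$, so it
  hits no factor of $M_K$.

  (4) and (5) For $i<j$, the arc $\ell_{i,j}$ hits $\ell_{k-1,k}$ exactly when
  $k\in\{i,j\}$. A matching to $S_K$ is therefore a choice of one label from
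  each factor, such that the chosen labels are distinct and form the set $K$. In
  particular, $0$ is never chosen. For $L_I$ this forces the choice
  $i_1,\dots,i_d$. For $M_I$ the first factor must contribute $i_1$, so the
  second must contribute $i_2$, and so on. For $C_{IJ}$ the factors
  $\ell_{0,i_b}$ contribute the $i_b$ with $b\neq a$, and the remaining factor
  contributes $i_a$ or $j_a$. The resulting sets are $I$ and $J$.
\end{proof}

\subsection{Morphisms and compositions}

The arcs $\ell_{0,1},\dots,\ell_{0,n}$ cut $\DD$ into $n+1$ regions with one stop
each, so the fans $L_I$ generate $\WF$ by Theorem~\ref{thm:Auroux}. List the
elements of $\subs$ in a total order which refines $\leq$. By
Lemma~\ref{lem:matchings} and parts \eqref{it:LL} and \eqref{it:LS} of
Lemma~\ref{lem:counts}, the fans and the test objects satisfy the hypotheses of
Lemma~\ref{lem:exceptional}. From here on we use Lemma~\ref{lem:matchings}
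without comment.

\begin{proposition}\label{prop:morphisms}
  The chain $M_K$ is isomorphic to a shift of the fan $L_K$. Consequently,
  $\Hom^*(L_I,L_K)$ is a line if $I\il K$ and vanishes otherwise.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:counts}\eqref{it:LS} we can apply
  Lemma~\ref{lem:exceptional}\eqref{it:one} to $X=M_K$, which gives the first
  claim. Thus $\Hom^*(L_I,L_K)$ is a shift of $\Hom^*(L_I,M_K)$, which is given
  by Lemma~\ref{lem:counts}\eqref{it:LM}.
\end{proof}

\begin{proposition}\label{prop:compositions}
  If $I\leq J\leq K$ and $I\il K$, then composition is an isomorphism
  \[
    \Hom^*(L_J,L_K)\otimes\Hom^*(L_I,L_J)\xrightarrow{\ \cong\ }\Hom^*(L_I,L_K).
  \]
\end{proposition}

\begin{proof}
  By \eqref{eq:convex} and Proposition~\ref{prop:morphisms}, the source and the
  target are lines. A surjection between lines is bijective. It therefore
  suffices to find a homogeneous $u\in\Hom^*(L_I,L_J)$ for which
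  \[
    -\circ u\colon\Hom^*(L_J,L_K)\longrightarrow\Hom^*(L_I,L_K)
  \]
  is bijective.

  Suppose first that $I<J$ is a step. By Lemma~\ref{lem:counts}\eqref{it:CS} and
  Lemma~\ref{lem:exceptional}\eqref{it:two}, there is an exact triangle
  \[
    L_I[s]\xrightarrow{\ u\ }L_J[t]\longrightarrow C_{IJ}
    \longrightarrow L_I[s+1].
  \]
  Lemma~\ref{lem:counts}\eqref{it:CM} gives $\Hom^*(C_{IJ},M_K)=0$, and hence
  $\Hom^*(C_{IJ},L_K)=0$ by Proposition~\ref{prop:morphisms}. The long exact
  sequence shows that $-\circ u$ is bijective.

  In general, we pass from $I$ to $J$ inside the box $B(K)$ by raising one entry
  at a time, and take for $u$ the composite of the morphisms attached to these
  steps. For $I=J$ this is the identity.
\end{proof}

\subsection{The quasi-equivalence
  \texorpdfstring{$\WF\simeq\perf(A_{n,d})$}{W = perf(A)}}

We can now state the theorem in its precise form.

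\begin{theorem}[Dyckerhoff--Jasso--Lekili]\label{thm:main}
  For suitable grading structures on the fans, the derived endomorphism algebra
  $\cA_{n,d}=\bigoplus_{I,J}\hom(L_I,L_J)$ is quasi-isomorphic to $A_{n,d}$,
  placed in degree $0$. There is a quasi-equivalence of triangulated
  $A_\infty$-categories
  \[
    \perf(A_{n,d})\xrightarrow{\ \simeq\ }\WF,\qquad
    A_{n,d}\longmapsto\bigoplus_IL_I.
  \]
\end{theorem}

It remains to choose degrees and generators. One induction does both.

\begin{proposition}\label{prop:normalise}
  There are grading structures on the fans, and generators $f_{KJ}$ of degree
  $0$ of the lines $\Hom^*(L_J,L_K)$ for $J\il K$, such that $f_{KK}=\id$ and
  \begin{equation}\label{eq:law}
    f_{KJ}\circ f_{JI}=f_{KI}
    \qquad\text{whenever $I\leq J\leq K$ and $I\il K$.}
  \end{equation}
\end{proposition}

\begin{proof}
  We choose the grading of $L_K$ and the generators with target $L_K$, assuming
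  that this has been done for all smaller elements of $\subs$. Put $f_{KK}=\id$,
  so that \eqref{eq:law} holds for $J=K$. If $K^-=K$, then $B(K)=\{K\}$ and any
  grading of $L_K$ will do.

  Otherwise, grade $L_K$ so that the line $\Hom^*(L_{K^-},L_K)$ lies in degree
  $0$, and choose a generator $g$ of it. For $K^-\leq J<K$, the generator
  $f_{JK^-}$ is already defined, by \eqref{eq:convex}. By
  Proposition~\ref{prop:compositions}, it induces a degree-preserving bijection
  \[
    -\circ f_{JK^-}\colon\Hom^*(L_J,L_K)\longrightarrow\Hom^*(L_{K^-},L_K).
  \]
  Let $f_{KJ}$ be the preimage of $g$; it is a generator of degree $0$. For
  $K^-\leq I\leq J<K$, the inductive hypothesis for $J$ gives
  \[
    f_{KJ}\circ f_{JI}\circ f_{IK^-}=f_{KJ}\circ f_{JK^-}=g
    =f_{KI}\circ f_{IK^-}.
  \]
  Since $-\circ f_{IK^-}$ is injective on $\Hom^*(L_I,L_K)$, this proves
  \eqref{eq:law}.
\end{proof}

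\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Propositions~\ref{prop:morphisms} and~\ref{prop:normalise}, the algebra
  $H^*(\cA_{n,d})$ lies in degree $0$ and has the basis $f_{JI}$, $I\il J$. Let
  $I\il J$ and $J\il K$. If $I\il K$, then $f_{KJ}\circ f_{JI}=f_{KI}$ by
  \eqref{eq:law}. If not, the composite lies in $\Hom^*(L_I,L_K)=0$. Hence
  $H^*(\cA_{n,d})\cong A_{n,d}$.

  Pass to a differential graded model of $\WF$, so that $\cA_{n,d}$ is a
  differential graded algebra. Let $\tau_{\leq0}\cA_{n,d}$ be its subalgebra
  spanned by the elements of negative degree and the cocycles of degree $0$. As
  the cohomology lies in degree $0$, the inclusion and the projection
  \[
    \cA_{n,d}\longleftarrow\tau_{\leq0}\cA_{n,d}
    \longrightarrow H^0(\cA_{n,d})\cong A_{n,d}
  \]
  are quasi-isomorphisms of differential graded algebras. (For a model
  concentrated in non-positive degrees, the first map is the identity.) Finally,
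  $\bigoplus_IL_I$ generates $\WF$, so derived Morita theory~\cite{Kel06} gives
  quasi-equivalences $\perf(A_{n,d})\simeq\perf(\cA_{n,d})\simeq\WF$ which take
  the free module of rank one to $\bigoplus_IL_I$.
\end{proof}

\subsection{Examples}

We end by showing how the two kinds of relation in $A_{n,d}$ arise.

\subsubsection*{A zero relation}

Let $d\geq2$, $n=2d-1$, $I=\{1,\dots,d\}$ and $K=\{d,\dots,2d-1\}$. Every factor
of $L_I$ hits every factor of $L_K$, so the Floer complex of the two fans has
rank $d!$. On the other hand, no factor of $L_I$ hits the factor $\ell_{d,d+1}$
of $M_K$. The Floer complex of $(L_I,M_K)$ is therefore zero, and that of the
fans must be acyclic. For $d=2$ this is the defining relation of $A_{3,2}$.

\subsubsection*{A commutativity relation}

Let $n=4$, $d=2$ and $K=\{2,4\}$, so that $M_K=\ell_{0,2}\times\ell_{2,4}$. The
box $B(K)$ is the square with vertices $K^-=\{1,3\}$, $\{1,4\}$, $\{2,3\}$ and
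$K$. The two steps out of $K^-$ have cones $\ell_{0,1}\times\ell_{3,4}$ and
$\ell_{1,2}\times\ell_{0,3}$. Neither $\ell_{3,4}$ nor $\ell_{1,2}$ hits a factor
of $M_K$, so both paths around the square generate $\Hom^*(L_{K^-},L_K)$. They
differ by a unit, which Proposition~\ref{prop:normalise} absorbs into the two
arrows with target $L_K$.

\begin{thebibliography}{Aur10b}

\bibitem[Aur10a]{Aur10a}
D.~Auroux, \emph{Fukaya categories of symmetric products and bordered
Heegaard-Floer homology}, J. G\"okova Geom. Topol. \textbf{4} (2010), 1--54.
arXiv:1001.4323.

\bibitem[Aur10b]{Aur10b}
D.~Auroux, \emph{Fukaya categories and bordered Heegaard-Floer homology},
Proceedings of the International Congress of Mathematicians (Hyderabad, 2010),
Vol.~II, 917--941. arXiv:1003.2962.

\bibitem[Bei78]{Bei78}
A.~A. Beilinson, \emph{Coherent sheaves on $\mathbf{P}^n$ and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

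\bibitem[Bon89]{Bon89}
A.~I. Bondal, \emph{Representations of associative algebras and coherent
sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 25--44.

\bibitem[DiD23]{DiD23}
I.~Di Dedda, \emph{Symplectic higher Auslander correspondence for type A},
arXiv:2311.16859.

\bibitem[DJL21]{DJL21}
T.~Dyckerhoff, G.~Jasso and Y.~Lekili, \emph{The symplectic geometry of higher
Auslander algebras: Symmetric products of disks}, Forum Math. Sigma \textbf{9}
(2021), e10. arXiv:1911.11719.

\bibitem[GPS24]{GPS24}
S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya
categories}, J. Amer. Math. Soc. \textbf{37} (2024), 499--635. arXiv:1809.03427.

\bibitem[HT16]{HT16}
K.~Honda and Y.~Tian, \emph{Contact categories of disks}, arXiv:1608.08325.

\bibitem[Iya11]{Iya11}
O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math.
\textbf{226} (2011), 1--61.

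\bibitem[Kel06]{Kel06}
B.~Keller, \emph{On differential graded categories}, International Congress of
Mathematicians (Madrid, 2006), Vol.~II, 151--190.

\bibitem[LOT15]{LOT15}
R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bimodules in bordered Heegaard
Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem[LOT18]{LOT18}
R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Heegaard Floer
homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[LP20]{LP20}
Y.~Lekili and A.~Polishchuk, \emph{Homological mirror symmetry for
higher-dimensional pairs of pants}, Compos. Math. \textbf{156} (2020),
1310--1347. arXiv:1811.04264.

\bibitem[OT12]{OT12}
S.~Oppermann and H.~Thomas, \emph{Higher-dimensional cluster combinatorics and
representation theory}, J. Eur. Math. Soc. \textbf{14} (2012), 1679--1737.

\bibitem[Per08]{Per08}
T.~Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology},
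Proceedings of G\"okova Geometry-Topology Conference 2007 (2008), 15--35.

\bibitem[Sei00]{Sei00}
P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France
\textbf{128} (2000), 103--149.

\bibitem[Sei08]{Sei08}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures
in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem[SZ26]{SZ26}
V.~Shende and P.~Zhou, \emph{Topological algebra of symplectic geometry of
symmetric powers}, arXiv:2604.01208.

\end{thebibliography}

\end{document}
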